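# Schur positivity for two Theta operators, and failure of positivity for three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We expand $\Theta_{e_k}\Theta_{e_l}\nabla E_{n,r}$, the symmetric function of the touching Theta theorem, as an explicit positive sum of LLT polynomials with both $q$ and $t$ generic. In particular, it is Schur positive. More strongly, $\Theta_{s_\lambda}\nabla E_{n,r}$ is Schur positive whenever $\lambda$ has at most two columns. The number two is optimal: for every $n$, some $\Theta_{e_a}\Theta_{e_b}\Theta_{e_c}\nabla e_n$ is not even monomial positive.

## 1. Introduction

Let $\Lambda$ be the ring of symmetric functions in $X=X_1+X_2+\cdots$ over $\mathbb Q(q,t)$, and put $M=(1-q)(1-t)$. We follow the notation of [DIIP] for the modified Macdonald polynomials $\widetilde H_\mu$, the operator $\nabla$, and the functions $E_{n,r}$, which satisfy $\sum_{r=1}^nE_{n,r}=e_n$.

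Let $\mathbf\Pi$ multiply $\widetilde H_\mu$ by $\prod(1-q^{i-1}t^{j-1})$, the product being over $1\le i\le\mu_j$ with $(i,j)\ne(1,1)$. The Theta operators of [DIV] act in positive degree by
$$\Theta_fF=\mathbf\Pi\, f[X/M]\,\mathbf\Pi^{-1}F,$$
and $\Theta_f1=0$ if $f$ has no constant term. Positivity always means that the coefficients lie in $\mathbb N[q,t]$.

### Previously known results

D'Adderio, Interdonato, Iraci and Pagaria [DIIP, Theorem 6.1] proved the Theta conjecture of [DIV]. This is a formula for $\Theta_{e_k}\Theta_{e_l}\nabla e_n$ at $q=1$ in terms of doubly decorated Dyck paths. Interdonato and Iraci [II] conjectured a $q,t$-version. Bai, Gu, Lin, Qiu and Zhang [BGLQZ] proved it, in the refined form for $\Theta_{e_k}\Theta_{e_l}\nabla E_{n,r}$. Their theorem gives positive expansions in monomials and in fundamental quasisymmetric functions.

Schur positivity of $\Theta_{e_k}\Theta_{e_l}\nabla e_n$ is predicted by [DIV, Conjecture 8.2], on coinvariants in two commuting and two anticommuting sets of variables. To my knowledge, for generic $q,t$ and all $n$ it was known only when $k=0$ or $l=0$, through the rise Delta theorem [DM, BHMPS2].

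More is known after specialization. The case $q=t=0$ is settled in [IRR]. Haglund and Tewari [HT] showed that $\Theta_{e_\lambda}\widetilde H_{(r)}|_{t=1}$ is a sum of LLT polynomials for every partition $\lambda$.

### New results

For $b,\beta,\gamma\in\mathbb Z^\ell$ and $J\subseteq\{1,\dots,\ell\}$, let $\varepsilon_J$ be the indicator vector of $J$, and put
$$\operatorname{eq}(b,J)=\#\{i<j: b_i=b_j,\ i\in J,\ j\notin J\},$$
$$\operatorname{ov}(\beta,\gamma)=\#\{(i,j,c): i<j,\ \beta_i\le c<\gamma_i,\ \beta_j\le c\le\gamma_j\}.$$
We write $|b|=\sum_i b_i$ and compare vectors componentwise.

For $b\le\delta$, the *cells* of $\delta/b$ are the pairs $(i,c)$ with $b_i<c\le\delta_i$. A *filling* $S$ assigns positive integers to the cells, strictly increasing with $c$ in each column $i$. Set $S(i,c)=-\infty$ for $c\le b_i$ and $S(i,c)=+\infty$ for $c>\delta_i$. Define
$$\operatorname{tr}(S)=\#\{(i,j,c): i<j,\ S(i,c)<S(j,c)<S(i,c+1)\},\qquad G_{\delta/b}=\sum_Sq^{\operatorname{tr}(S)}X^S.$$
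Put $G_{\delta/b}=0$ if $b\not\le\delta$. Each nonzero $G_{\delta/b}$ is a power of $q$ times a vertical-strip LLT polynomial, and is Schur positive (Lemma 7).

Let $\mathcal D(n,r,j)$ be the set of pairs $(b,J)$ such that, with $\ell=n+j$,
$$b\in\mathbb N^\ell,\quad b_1=0,\quad J\subseteq\{2,\dots,\ell\},\quad |J|=j,\quad \#\{i\notin J:b_i=0\}=r.$$
To such a pair attach $\beta=\beta(b,J)$, defined by $\beta_i=1+(b+\varepsilon_J)_{i+1}$ for $i<\ell$ and $\beta_\ell=1$.

**Theorem 1.** For $1\le r\le n$ and $k,l\ge0$,
$$\Theta_{e_k}\Theta_{e_l}\nabla E_{n,r}=\sum_{j=0}^{\min(k,l)}\ \sum_{(b,J)\in\mathcal D(n,r,j)}\ \sum_{\gamma,\delta}t^{|b|}\,q^{\operatorname{eq}(b,J)+\operatorname{ov}(\beta,\gamma)+\operatorname{ov}(\gamma,\delta)}\,G_{\delta/b}.$$
The inner sum is over $\beta\le\gamma\le\delta$ with $|\gamma-\beta|=k-j$ and $|\delta-\gamma|=l-j$.

Only finitely many terms are nonzero, because $b\le\delta$ bounds $b_\ell,b_{\ell-1},\dots$ in turn. For example, $n=r=k=l=1$ gives
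$$\Theta_{e_1}^2e_1=G_{(3)/(0)}+G_{(2,1)/(0,0)}+t\,G_{(3,1)/(0,1)}=s_{21}+(1+q+t)s_{111}.$$

**Theorem 2.** If $\lambda$ has at most two columns, then $\Theta_{s_\lambda}\nabla E_{n,r}$ is an $\mathbb N[q,t]$-linear combination of the $G_{\delta/b}$. In particular, for $k\ge l\ge0$, both
$$\Theta_{e_k}\Theta_{e_l}\nabla E_{n,r}\qquad\text{and}\qquad(\Theta_{e_k}\Theta_{e_l}-\Theta_{e_{k+1}}\Theta_{e_{l-1}})\nabla E_{n,r}$$
are Schur positive. The same holds with $e_n$ in place of $E_{n,r}$.

Thus the conjectured Frobenius series in [DIV, Conjecture 8.2] is the character of a bigraded $\mathfrak S_N\times GL_2$-module, as that conjecture requires. We do not identify this module with the coinvariant ring.

**Theorem 3.** Let $n\ge1$.

(a) At $q=t=0$, the coefficient of $s_{(n+3,4,4)}$ is $-1$ in both $\Theta_{s_{3332}}\nabla e_n$ and $\Theta_{e_4}\Theta_{e_4}\Theta_{e_3}\nabla e_n$.

(b) For infinitely many triples $(a,b,c)$, some monomial coefficient of $\Theta_{e_a}\Theta_{e_b}\Theta_{e_c}\nabla e_n$ is negative at $q=t=0$.

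By (b), the $q,t$-Theta theorem has no extension to three operators of the form $\sum_\pi q^{\operatorname{dinv}(\pi)}t^{\operatorname{area}(\pi)}X^\pi$, whatever the objects and statistics. The case $n=1$ shows that the positivity in [HT] does not extend to generic $t$.

**Sources of the method.** We use the extension of the Theta operators to the Dyck path algebra from [DIIP]. The idea of using it to obtain a recursion for the series in Proposition 8 also appears in [BGLQZ]. We solve the recursion explicitly with nonsymmetric Hall–Littlewood polynomials, adapting the Cauchy and Pieri method of [BHMPS1, BHMPS2]. The main theorem of [BGLQZ] is not used.

## 2. Nonsymmetric Hall–Littlewood polynomials

Up to normalization, the tools in this section come from [BHMPS1, BHMPS2]. We include proofs to fix conventions.

On $\mathbb Q(q)[x_1^{\pm1},\dots,x_\ell^{\pm1}]$, let $s_i$ interchange $x_i$ and $x_{i+1}$, and set
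$$T_iF=s_iF+(1-q)x_i\frac{F-s_iF}{x_i-x_{i+1}},\qquad U_i=qT_i^{-1}=T_i+q-1.$$
The $T_i$ satisfy the braid relations, and $T_i$ commutes with multiplication by $s_i$-invariant functions. Moreover $U_ix_i=x_{i+1}T_i$, and $T_iF=F$ if and only if $s_iF=F$.

Let $a_+$ and $a_-$ be the decreasing and increasing rearrangements of $a\in\mathbb Z^\ell$. Define $P_a=T_wx^{a_+}$ and $Q_a=U_{w'}x^{-a_-}$, where $w,w'$ are the shortest permutations carrying $a_+,a_-$ to $a$. Then
$$T_iP_a=P_{s_ia}\ \text{ if }a_i\ge a_{i+1},\qquad U_iQ_a=\begin{cases}Q_{s_ia}&\text{if }a_i<a_{i+1},\\ qQ_a&\text{if }a_i=a_{i+1}.\end{cases}\tag{1}$$
Also $x_1\cdots x_\ell P_a=P_{a+(1^\ell)}$. For $a\in\mathbb N^m$, the definitions give
$$P_{(a,0^r)}=P_a(x_1,\dots,x_m),\qquad Q_{(0^r,a)}=Q_a(x_{r+1},\dots,x_{r+m}).\tag{2}$$

Let $\varphi(z)=(1-z)/(1-qz)$, expanded in powers of $z$, and let CT denote the constant term. Put
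$$\Phi=\prod_{i<j}\varphi(x_i/x_j),\qquad (F,G)=\operatorname{CT}(FG\Phi).$$

**Lemma 4.** Each $T_i$ is self-adjoint, and $\{P_a\}$, $\{Q_a\}$ are dual bases.

*Proof.* Let $\kappa=\varphi(x_{i+1}/x_i)^{-1}$. Then $(T_i+q)F=(1+s_i)(\kappa F)$, and $\Phi/\kappa$ is $s_i$-invariant. Expanding in powers of $q$ gives
$$((T_i+q)F,G)=\tfrac12\operatorname{CT}\big((T_i+q)F\cdot(T_i+q)G\cdot\Phi/\kappa\big),$$
which is symmetric in $F$ and $G$.

Write $c\preceq c'$ if $c'-c$ is a sum of vectors $\varepsilon_i-\varepsilon_j$ with $i<j$. The finite-dimensional space $W_a=\operatorname{span}\{x^c:c_+\preceq a_+\}$ is stable under all $T_i$, and its exponents satisfy $a_-\preceq c\preceq a_+$.

By induction from (1), $x^a$ has coefficient $1$ in $P_a$. Every other rearrangement $c$ of $a$ occurring in $P_a$ has fewer pairs $i<j$ with $c_i<c_j$ than $a$ has. Hence the $P_a$ form a basis.

The pairing $(x^c,x^{-c'})$ vanishes unless $c\preceq c'$, and equals $1$ if $c=c'$. By self-adjointness,
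$$(P_a,Q_b)=(x^{a_+},F)=(F',x^{-b_-})$$
for some $F\in W_{-b}$ and $F'\in W_a$. If this is nonzero, then $a_+\preceq b_+$ and $a_-\preceq b_-$, so $a_+=b_+$.

If $b=a_-$, the pairing is the coefficient of $x^{a_-}$ in $P_a$, namely $\delta_{ab}$. This proves $(P_a,Q_b)=\delta_{ab}$ for increasing $b$.

Suppose it holds for some $b$ with $b_i<b_{i+1}$. We have $U_iP_a=P_{s_ia}+(q-1)P_a$ if $a_i>a_{i+1}$, and $U_iP_a=qP_{s_ia}$ otherwise. Therefore $(P_a,Q_{s_ib})=(U_iP_a,Q_b)=\delta_{a,s_ib}$, and induction gives all $b$. Finally, the $Q_b$ span, by counting dimensions in each $W_{-b}$. ∎

**Lemma 5 (Cauchy identity).**
$$C_m(x;z):=\prod_{i=1}^m\frac{x_i/z_i}{1-tx_i/z_i}\prod_{i<j\le m}\varphi(tx_i/z_j)^{-1}=\sum_{a\in\mathbb Z_{>0}^m}t^{|a|-m}P_a(x)Q_a(z).$$

*Proof.* As a function of $z$, each $t$-coefficient of $C_m$ lies in the span of the $z^{-a}$ with $a\in\mathbb Z_{>0}^m$. This is also the span of the corresponding $Q_a$. By Lemma 4, it suffices to show that $(F,C_m)=t^{-m}F(tx)$ for every polynomial $F(z)$ divisible by $z_1\cdots z_m$.

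Taking the constant term in $z_1$ substitutes $z_1=tx_1$ in $F\prod_{j>1}\varphi(z_1/z_j)$ and divides by $t$. The resulting factors $\varphi(tx_1/z_j)$ cancel their inverses in $C_m$. Now use induction on $m$. ∎

**Lemma 6 (Pieri rules).** With sums over subsets $I$ of size $k$,
$$e_k(x)P_a=\sum_Iq^{\operatorname{eq}(a,I)}P_{a+\varepsilon_I},\qquad e_k(x^{-1})P_a=\sum_Iq^{\operatorname{eq}(a,I^c)}P_{a-\varepsilon_I},$$
$$e_k(x)Q_a=\sum_Iq^{\operatorname{eq}(a-\varepsilon_I,I)}Q_{a-\varepsilon_I}.$$

*Proof.* Consider the first rule for $a=0$. Its right side is fixed by every $T_i$, by (1) and $T_i(T_i+q)=T_i+q$. It is therefore a symmetric combination of squarefree monomials of degree $k$. The coefficient of $x_{\ell-k+1}\cdots x_\ell$ is $1$, so it equals $e_k(x)$.

For decreasing $a$, apply this case to each block of equal entries. The $T_i$ inside a block commute with $x^a$.

If the rule holds for $a$ and $a_i>a_{i+1}$, apply $T_i$. By (1), $T_iP_{a+\varepsilon_I}=P_{s_i(a+\varepsilon_I)}$. Since $\operatorname{eq}(s_ia,s_iI)=\operatorname{eq}(a,I)$, the rule holds for $s_ia$.

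The second rule follows from $e_k(x^{-1})=e_{\ell-k}(x)/e_\ell(x)$, and the third by duality. ∎

Put $\Omega(z)=\sum_{k\ge0}e_k[X]z^{-k}$ and
$$\langle F\rangle=\operatorname{CT}\Big(F\,\Phi\prod_{i=1}^\ell\Omega(x_i)\Big).$$

**Lemma 7.**

(a) $\langle P_\delta Q_b\rangle=G_{\delta/b}$, and this is Schur positive.

(b) For every partition $\mu$, the product $s_\mu(x)P_\beta$ is an $\mathbb N[q]$-linear combination of the $P_\gamma$ with $\gamma\ge\beta$.

(c) $h_k(x)P_\beta=\sum q^{\operatorname{ov}(\beta,\gamma)}P_\gamma$, summed over $\gamma\ge\beta$ with $|\gamma-\beta|=k$.

*Proof.* For a filling $S$, let $\operatorname{dinv}(S)$ count the following pairs of cells with $i<j$:

- the pairs $(i,c),(j,c)$ with $S(i,c)<S(j,c)$;
- the pairs $(i,c+1),(j,c)$ with $S(j,c)<S(i,c+1)$.

Then $\sum_Sq^{\operatorname{dinv}(S)}X^S$ is a vertical-strip LLT polynomial. It is Schur positive by [HHLRU, Proposition 5.3.1], which rests on results of Leclerc–Thibon and Kashiwara–Tanisaki. We also use the identity of indicator functions
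$$[u<y<u']=[u<y]+[y<u']-1\qquad(u<u').\tag{3}$$

(a) By Lemma 4, $\langle P_\delta Q_b\rangle$ is the coefficient of $P_b$ in $\prod_p\big(\sum_kX_p^ke_k(x^{-1})\big)P_\delta$. Use finitely many $X_p$, and apply the factors in decreasing order of $p$ by Lemma 6. Step $p$ removes the top cell of each column in a set $I$. Fill these cells with $p$.

The exponent at step $p$ counts pairs of columns $i<j$ of the same current height $c$, with $i\notin I$ and $j\in I$. This says exactly that $S(i,c)<S(j,c)=p<S(i,c+1)$. The coefficient is therefore $G_{\delta/b}$.

By (3), $\operatorname{tr}(S)-\operatorname{dinv}(S)$ depends only on $\delta$ and $b$. So the Schur coefficients of $G_{\delta/b}$ lie in $\mathbb N[q^{\pm1}]\cap\mathbb Z[q]=\mathbb N[q]$.

(b) Apply $\prod_p\sum_kX_p^ke_k(x)=\sum_\mu s_{\mu'}[X]s_\mu(x)$ to $P_\beta$, in increasing order of $p$. The coefficient of $P_\gamma$ is $\sum_Sq^{\operatorname{tr}'(S)}X^S$, summed over fillings of $\gamma/\beta$, where
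$$\operatorname{tr}'(S)=\#\{(i,j,c):i<j,\ S(j,c)<S(i,c+1)<S(j,c+1)\}.$$
By (3), $\operatorname{tr}'-\operatorname{dinv}$ is again constant. So this sum is Schur positive, which proves (b).

(c) We need the coefficient of $s_{1^k}[X]$ in the last sum. In the usual fundamental quasisymmetric expansion of an LLT polynomial, only one standard filling contributes to this coefficient. It numbers the cells by increasing $c$, and for equal $c$ by increasing $i$. For this filling, $\operatorname{tr}'=\operatorname{ov}(\beta,\gamma)$. ∎

## 3. A recursion in the Dyck path algebra

Let $V_r=\Lambda[y_1,\dots,y_r]$ and put $x_i=-y_i$. The Dyck path algebra $\mathbb A_{q,t}$ acts on $\bigoplus_rV_r$; see [CM], [Mel] and [DIIP, §3]. Its generators include the $T_i$ above and the operators given, for $F\in V_r$, by
$$d_-F=\operatorname{CT}_{x_r}\big(F[X-(q-1)y_r]\,\Omega(x_r)\big),\qquad d_+^*F=F[X+(q-1)ty_1;y_2,\dots,y_{r+1}].$$
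The algebra also contains multiplication by $x_i$. Define $D=x_1d_+^*$ and, on $V_r$,
$$K=\frac{[d_+^*,d_-]}{t(1-q)},\qquad A=x_1KU_{r-1}\cdots U_1.$$
In the notation of [DIIP], $A=-y_1\widehat z_1$. Note that $d_+^*x_i=x_{i+1}d_+^*$, and that $Kx_i=x_{i+1}K$ on $V_r$ for $i<r$.

We use four known results.

**(F1)** ([CM], [Mel]; see [DIIP, §3].) The operators $T_i^{-1}$, $d_-$ and $d=d_+^*$ satisfy the defining relations of the algebra $\mathbb A_{q^{-1}}$. On $V_r$, the relations involving $d$ are
$$dT_i=T_{i+1}d,\qquad T_1d^2=d^2,$$
$$d_-[d,d_-]U_{r-1}=[d,d_-]d_-\quad(r\ge2),\qquad U_1[d,d_-]d=d[d,d_-]\quad(r\ge1).$$

**(F2)** ([CM, Lemma 5.5], with $q$ inverted.) Let $d$ be any operator satisfying these relations. On $V_r$, put
$$Z_1=\frac{[d,d_-]}{t(1-q)}U_{r-1}\cdots U_1,\qquad Z_{i+1}=q^{-1}T_iZ_iT_i.$$
The $Z_i$ commute with each other, and $Z_iT_j=T_jZ_i$ for $i\ne j,j+1$. Hence symmetric polynomials in the $Z_i$ commute with all $T_j$. With $W=T_1^{-1}\cdots T_{r-1}^{-1}$, we have $dZ_i=WZ_iW^{-1}d$ as maps $V_{r-1}\to V_r$.

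**(F3)** ([DIIP, Theorem 5.1, Corollary 5.8 and Theorem 5.12].) There is an endomorphism $\theta_u$ of $\mathbb A_{q,t}[[u]]$ that fixes $d_-$ and satisfies
$$\theta_u(D)=(1-ux_1)^{-1}D,\qquad\theta_u(A)=(1-ux_1)^{-1}A,$$
$$\theta_u(x_1)=x_1+u(1-ux_1)^{-1}Ax_1.$$
Let $\Theta(u)=\sum_ku^k\Theta_{e_k}$. For every element $L$ from $V_0$ to $V_0$, we have $\theta_u(L)\cdot1=\Theta(u)(L\cdot1)$.

**(F4)** ([Hag]; stated in this form in [BGLQZ, §3.1].) $\nabla E_{n,r}=t^{n-r}\Theta_{h_{n-r}}\widetilde H_{(r)}$.

From now on we work with formal power series in $s,v,w$.

**Proposition 8.** Define $\xi_0=1$ and $\xi_r\in V_r[[s,v,w]]$ by
$$\Big((1-vx_1)(1-wx_1)-A\,(q^{1-r}s+vwx_1)\Big)\xi_r=D\xi_{r-1}.\tag{4}$$
Then for $r\ge1$,
$$d_-^r\xi_r=\sum_{n\ge r}(s/t)^{n-r}\,\Theta(v)\Theta(w)\nabla E_{n,r}.$$

*Proof.* Let $L_i=(1-q^{1-i}sA)^{-1}D$, a map $V_{i-1}\to V_i$, and let $L=d_-^rL_r\cdots L_1$. Put $\pi_i=x_1\cdots x_i\in V_i$, so that $D\pi_{i-1}=\pi_i$. Direct computation gives
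$$d_+^*d_-\pi_i=x_2\cdots x_i\big(e_1+(1-q)tx_1\big),\qquad d_-d_+^*\pi_i=x_2\cdots x_i\,e_1.$$
Thus $K\pi_i=\pi_i$ and $A\pi_i=q^{i-1}x_1\pi_i$. By (F3),
$$\theta_{-s}(L_i)\pi_{i-1}=(1+sx_1-q^{1-i}sA)^{-1}\pi_i=\pi_i.$$
Therefore $\Theta(-s)(L\cdot1)=d_-^r\pi_r=\widetilde H_{(r)}$, the last equality being standard (see [BGLQZ, §3.2]). Since $\Theta(-s)^{-1}=\sum_ms^m\Theta_{h_m}$, (F4) gives
$$L\cdot1=\sum_{n\ge r}(s/t)^{n-r}\nabla E_{n,r}.$$

Now put $R=(1-vx_1)(1-wx_1)-vwAx_1$. By (F3), $\theta_v(1-wx_1)=(1-vx_1)^{-1}R$. Hence $\theta_v\theta_w(D)=R^{-1}D$ and $\theta_v\theta_w(A)=R^{-1}A$, so
$$\theta_v\theta_w(L_i)=(R-q^{1-i}sA)^{-1}D.$$
Thus $\theta_v\theta_w(L)\cdot1=d_-^r\xi_r$. Applying (F3) twice finishes the proof. ∎

## 4. Solving the recursion

### 4.1. A twisted representation

Set
$$p(x)=s+vwx,\qquad g(x)=\frac1{(1-vx)(1-wx)},\qquad f(x)=x\,p(x)\,g(x),$$
and let $d=f(x_1)d_+^*$.

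This operator satisfies the relations in (F1). Indeed, $[d,d_-]=f(x_1)[d_+^*,d_-]$. Replacing $d_+^*$ by $d$ multiplies both sides of the first and third relations on the left by $f(x_1)$. It multiplies both sides of the second and fourth by $f(x_1)f(x_2)$, which commutes with $T_1$.

Let $Z_i$ be the operators of (F2) for this $d$. Explicitly,
$$Z_i=T_{i-1}\cdots T_1\,f(x_1)K\,U_{r-1}\cdots U_i.\tag{5}$$
Define
$$\eta_r=\prod_{i=1}^r(1-Z_i)^{-1}\,d^r1.$$
This converges because $f$ vanishes at $s=v=w=0$.

**Lemma 9.** The element $\eta_r$ is symmetric in $x_1,\dots,x_r$, and
$$\eta_r=f(x_1)\big(d_+^*\eta_{r-1}+K\eta_r\big).$$

*Proof.* Since $d^r1=f(x_1)\cdots f(x_r)$ is symmetric, so is $\eta_r$, by (F2). Using (F2) again, and then (5),
$$d\eta_{r-1}=W\prod_{i<r}(1-Z_i)^{-1}d^r1=W(1-Z_r)\eta_r=\eta_r-f(x_1)K\eta_r.\qquad∎$$

### 4.2. An explicit formula for $\eta_r$

Fix $r\ge1$, and write $\ell=r+m$. Let $F$ be a Laurent polynomial in $x_1,\dots,x_\ell$ that is polynomial in $x_1,\dots,x_r$. Define
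$$\langle F\rangle_r=\operatorname{CT}_{x_{r+1},\dots,x_\ell}\Big(F\prod_{r<i<j\le\ell}\varphi(x_i/x_j)\prod_{r<j\le\ell}\Omega(x_j)\Big)\in V_r.$$

The substitution $X\mapsto X-(q-1)y_r$ multiplies $\Omega(x_j)$ by $\varphi(x_r/x_j)$. Hence $d_-\langle F\rangle_r=\langle F\rangle_{r-1}$, and $d_-^r\langle F\rangle_r=\langle F\rangle$.

The substitution $X\mapsto X+(q-1)ty_1$ multiplies $\Omega(x_j)$ by $\varphi(tx_1/x_j)^{-1}$. So $d_+^*d_-$ shifts the variables and inserts these factors for $j\ge r+1$. The operator $d_-d_+^*$ does the same for $j\ge r+2$. Since $\varphi(z)^{-1}-1=(1-q)z/(1-z)$, we obtain
$$K\langle F\rangle_r=\Big\langle F(x_2,\dots,x_{\ell+1})\,\frac{x_1/x_{r+1}}{1-tx_1/x_{r+1}}\prod_{j=r+2}^{\ell+1}\varphi(tx_1/x_j)^{-1}\Big\rangle_r.\tag{6}$$

For a word $H$ in the operators $T_i,U_i$ with $i<\ell$, define
$$\tau_m(H)=\sum_{a\in\mathbb Z_{>0}^m}t^{|a|-m}\Big\langle\prod_{i=1}^\ell f(x_i)\cdot\big(HP_{(a,0^r)}\big)\cdot Q_{(0^r,a)}\Big\rangle_r.$$
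Here we extend scalars to $\mathbb Q(q)((t))$. The coefficient of each monomial in $s,v,w$ converges $t$-adically in a finite-dimensional homogeneous component of $V_r$.

Let $H^+$ be $H$ with all indices increased by one. Then
$$\tau_0(1)=d^r1,\qquad T_i\tau_m(H)=\tau_m(T_iH)\ \ (i<r),\qquad f(x_1)K\tau_m(H)=\tau_{m+1}(H^+).\tag{7}$$
The first two identities are immediate from (2). For the third, Lemma 5 and (2) give
$$\tau_m(H)=\Big\langle\prod_if(x_i)\cdot\big(H\,C_m(x;z)\big)\big|_{z_j=x_{r+j}}\Big\rangle_r,$$
where $H$ acts on $x$ before the substitution. The new factor in (6) is the specialization of
$$C_{m+1}(x;z)\big/C_m(x_2,\dots,x_{m+1};z_2,\dots,z_{m+1}).$$
This ratio depends only on $x_1$ and $z$, so it commutes with $H^+$. This proves (7).

In the next lemma, a letter $T_i$ or $U_i$ acts on a string of symbols $\circ,\bullet$ by interchanging positions $i$ and $i+1$.

**Lemma 10.** Let $m_1,\dots,m_r\ge0$ have sum $m$. Then $Z_1^{m_1}\cdots Z_r^{m_r}d^r1=\tau_m(\mathcal U\mathcal T)$, for words with the following properties.

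- $\mathcal T$ is a word in the $T_i$. Read from right to left, it turns $\bullet^m\circ^r$ into $\bullet^{m_1}{\circ}\cdots\bullet^{m_r}{\circ}$ by moves ${\bullet}{\circ}\to{\circ}{\bullet}$.
- $\mathcal U$ is a word in the $U_i$. Read from left to right, it turns $\circ^r\bullet^m$ into ${\circ}\bullet^{m_1}\cdots{\circ}\bullet^{m_r}$ by moves ${\circ}{\bullet}\to{\bullet}{\circ}$.

*Proof.* We use induction on $m$, with the extra assertion that all indices in $\mathcal U$ exceed $i$ whenever $m_1=\dots=m_{i-1}=0$. For $m=0$, both words are empty.

Suppose $m_1=\dots=m_{i-1}=0$, and apply $Z_i$. By (5) and (7), the result is $\tau_{m+1}$ of
$$T_{i-1}\cdots T_1\,U_r\cdots U_{i+1}\,\mathcal U^+\mathcal T^+=\big(U_r\cdots U_{i+1}\,\mathcal U^+\big)\big(T_{i-1}\cdots T_1\,\mathcal T^+\big).$$
The equality holds because all the $U$'s have indices at least $i+1$.

In the second factor, $\mathcal T^+$ rearranges everything after the first $\bullet$. Then $T_1,\dots,T_{i-1}$ move that $\bullet$ past $i-1$ circles, as required.

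In the first factor, $U_r,\dots,U_{i+1}$ produce $\circ^i\bullet\circ^{r-i}\bullet^m$. Then $\mathcal U^+$ rearranges the positions from $i+2$ onward, as required. ∎

**Lemma 11.** $\eta_r=p(x_1)\cdots p(x_r)\,\xi_r$.

*Proof.* Every $\tau_m(H)$ is divisible by $p(x_1)\cdots p(x_r)$. By Lemma 10, so is $\eta_r$. The quotient $\zeta_r$ is symmetric. Cancelling $p(x_1)\cdots p(x_r)$ in Lemma 9 gives
$$(1-vx_1)(1-wx_1)\zeta_r=D\zeta_{r-1}+x_1K\big(p(x_r)\zeta_r\big).$$
By symmetry of $\zeta_r$ and the relation $U_ix_i=x_{i+1}T_i$,
$$U_{r-1}\cdots U_1(q^{1-r}s+vwx_1)\zeta_r=p(x_r)\zeta_r.$$
So $\zeta_r$ satisfies (4). Since $\zeta_0=1$, we get $\zeta_r=\xi_r$. ∎

### 4.3. Proofs of Theorems 1 and 2

**Proposition 12.**
$$\Theta(v)\Theta(w)\nabla E_{n,r}=\sum_{j\ge0}(vw)^j\sum_{(b,J)\in\mathcal D(n,r,j)}t^{|b|}q^{\operatorname{eq}(b,J)}\Big\langle\prod_{i=1}^{n+j}g(x_i)\cdot P_{\beta(b,J)}\,Q_b\Big\rangle.$$

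*Proof.* By Lemmas 10 and 11, $d_-^r\xi_r$ is the sum, over $m_1,\dots,m_r\ge0$ and $a\in\mathbb Z_{>0}^m$, of
$$t^{|a|-m}\Big\langle\prod_{i=1}^\ell x_ig(x_i)\cdot\big(\mathcal U\mathcal TP_{(a,0^r)}\big)\cdot\prod_{i>r}p(x_i)\cdot Q_{(0^r,a)}\Big\rangle.$$
Cut $a$ into consecutive blocks $a^{(1)},\dots,a^{(r)}$ of lengths $m_1,\dots,m_r$. By (1),
$$\mathcal TP_{(a,0^r)}=P_{(a^{(1)},0,\dots,a^{(r)},0)}.\tag{8}$$
By (2) and Lemma 6 in the last $m$ variables,
$$\prod_{i>r}p(x_i)\cdot Q_{(0^r,a)}=\sum_{I\subseteq\{1,\dots,m\}}s^{m-|I|}(vw)^{|I|}q^{\operatorname{eq}(a-\varepsilon_I,I)}Q_{(0^r,a-\varepsilon_I)}.$$

The $U_i$ are self-adjoint and commute with the symmetric factor $\prod_ix_ig(x_i)\Omega(x_i)$. We may therefore transfer $\mathcal U$ to $Q_{(0^r,a-\varepsilon_I)}$, where its letters act in left-to-right order. By (1), the result is a power of $q$ times $Q_b$, where
$$b+\varepsilon_J=(0,a^{(1)},\dots,0,a^{(r)})\tag{9}$$
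and $J$ is the set of new positions of the entries indexed by $I$.

A move contributes a factor $q$ exactly when a zero entry of $a-\varepsilon_I$ passes one of the $r$ initial zeros. Such an entry is necessarily indexed by $I$. So these factors count the pairs $i<i'$ with $i\in J$, $b_i=0$, and $i'$ the position of a zero displayed in (9). Adding $\operatorname{eq}(a-\varepsilon_I,I)$ gives exactly $\operatorname{eq}(b,J)$.

Put $j=|I|$ and $n=\ell-j$. Equation (9) gives a bijection from the data $(m_1,\dots,m_r,a,I)$ with these values of $n,j$ onto $\mathcal D(n,r,j)$. Multiplying (8) by $x_1\cdots x_\ell$ gives $P_{\beta(b,J)}$. Finally,
$$t^{|a|-m}s^{m-j}=t^{|b|}(s/t)^{n-r}.$$
Compare coefficients of $s^{n-r}$ with Proposition 8. ∎

*Proof of Theorem 1.* Expand $\prod_ig(x_i)=\sum_{k,l}v^kw^lh_k(x)h_l(x)$ in Proposition 12. Apply Lemma 7(c) twice, and then Lemma 7(a). ∎

*Proof of Theorem 2.* The two classical Cauchy identities give
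$$\Theta(v)\Theta(w)=\sum_{k\ge l\ge0}s_{(k,l)}(v,w)\,\Theta_{s_{(k,l)'}},\qquad\prod_ig(x_i)=\sum_\mu s_\mu(v,w)s_\mu(x).$$
Since $(vw)^js_\mu(v,w)=s_{\mu+(j,j)}(v,w)$, Proposition 12 yields
$$\Theta_{s_{(k,l)'}}\nabla E_{n,r}=\sum_{j=0}^l\ \sum_{(b,J)\in\mathcal D(n,r,j)}t^{|b|}q^{\operatorname{eq}(b,J)}\big\langle s_{(k-j,l-j)}(x)\,P_{\beta(b,J)}\,Q_b\big\rangle.$$
By Lemma 7(a) and (b), this is an $\mathbb N[q,t]$-linear combination of the $G_{\delta/b}$. It is finite for the same reason as in Theorem 1.

The remaining assertions follow from $s_{(k,l)'}=e_ke_l-e_{k+1}e_{l-1}$, by telescoping and by summing over $r$. ∎

## 5. Three Theta operators

Write $F|_0$ for the result of setting $t=0$ and then $q=0$. In positive degree, let
$$B=\sum_{k\ge0}(-1)^ke_kh_k^\perp.$$
The operator $\omega B\omega$ is a Bernstein operator. It sends $s_\lambda$ to the Jacobi–Trudi determinant $s_{(0,\lambda_1,\lambda_2,\dots)}$ [Mac, I.5, Example 29]. If the Durfee square of $\lambda$ has side $r$, straightening gives
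$$\omega B\omega\,s_\lambda=\begin{cases}(-1)^rs_{(\lambda_1-1,\dots,\lambda_r-1,\,r,\,\lambda_{r+1},\dots)}&\text{if }\lambda_r>r,\\0&\text{if }\lambda_r=r.\end{cases}$$

In particular, $B$ is nilpotent in each positive degree, and $Bh_n=0$. Iterating gives
$$(1-B)^{-1}F=\sum_{r\ge1}\sum_{k\ge0}\sum_{\alpha,\beta}(-1)^{rk}\,\langle\omega F,s_\rho\rangle\,s_\nu.\tag{10}$$
Here $\langle\ ,\ \rangle$ is the Hall scalar product, $\alpha$ and $\beta$ range over partitions with at most $r$ parts, and
$$\rho=\big((r+k)^r+\beta,\ \alpha'\big),\qquad\nu=\big((r+k)^r+\alpha,\ \beta'\big).$$

**Lemma 13.** If $f$ is a symmetric function with rational coefficients, then
$$(\Theta_f\nabla e_n)|_0=(1-B)^{-1}(fh_n).$$

*Proof.* The operator $D_0F=\operatorname{CT}_z\big(F[X+M/z]\sum_k(-z)^ke_k\big)$ has eigenvalue $1-M\sum_{(i,j)\in\mu}q^{i-1}t^{j-1}$ on $\widetilde H_\mu$ [GHT]. Its matrix in the Schur basis has entries in $\mathbb Z[q,t]$, and $D_0|_0=B$.

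At $t=0$, the $\widetilde H_\mu$ become modified Hall–Littlewood polynomials, which form a basis over $\mathbb Q(q)$. Hence $\mathbf\Pi^{\pm1}$ is regular at $t=0$. There, $D_0$ has eigenvalues $q^{\mu_1}$ and $\mathbf\Pi$ has eigenvalues $\prod_{1\le i<\mu_1}(1-q^i)$. In each positive degree, we therefore have the matrix identity over $\mathbb Q((q))$
$$\mathbf\Pi^{-1}\big|_{t=0}=\prod_{i\ge0}\big(1-q^iD_0|_{t=0}\big)\Big/\prod_{i\ge1}(1-q^i).$$

The right side has entries in $\mathbb Z[[q]]$, and its constant term $1-B$ is invertible. Thus $\mathbf\Pi^{-1}|_0=1-B$ and $\mathbf\Pi|_0=(1-B)^{-1}$.

Finally, $f[X/M]|_0=f$. Also $(\nabla e_n)|_0=h_n$, for instance by Theorem 1 with $k=l=0$. Since $(1-B)h_n=h_n$, the lemma follows. ∎

*Proof of Theorem 3(a).* Let $f$ be $s_{3332}$ or $e_4e_4e_3$, and apply (10) to $F=fh_n$. The partition $\nu=(n+3,4,4)$ arises only from $r=3$, $\beta=\varnothing$ and $k\in\{0,1\}$. Its coefficient is
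$$\langle fh_n,s_{(n+3,4,4)}\rangle-\langle fh_n,s_{(n+2,3,3,3)}\rangle.$$
The first term is $0$, because every Schur constituent of $f$ has at least four rows.

Every constituent of $f$ also has size $11$ and at most three columns. The only such partition inside $(n+2,3,3,3)$ is $(3,3,3,2)$. It has multiplicity one in $f$, and its complement is a horizontal strip. So the second scalar product is $1$. ∎

*Proof of Theorem 3(b).* Write $F(1^N)$ for the evaluation at $N$ variables equal to $1$, and put
$$N_d=\sum_{a+b+c=d}\big(\Theta_{e_a}\Theta_{e_b}\Theta_{e_c}\nabla e_n\big)\big|_0(1^8).$$
It suffices to show that $N_d<0$ for infinitely many $d$. By Lemma 13, (10) and the Cauchy identity,
$$N_d=\sum_{r(r+k)+|\alpha|+|\beta|=d+n}(-1)^{rk}\,(e_n^\perp s_\rho)(1^3)\;s_\nu(1^8).$$

A nonzero term has $\rho_4\le1$, so $r\le3$. Also $\rho$ has at most $n+3$ parts, and $\nu$ has at most $8$. Thus $(r,\alpha,\beta)$ lies in a finite set independent of $d$.

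By Weyl's dimension formula, each term is $O(d^{\,r(3-r)+r(8-r)})$. The terms with $r\le2$ therefore contribute $O(d^{14})$.

Now let $r=3$. Then $\alpha=(i)$ with $0\le i\le n$. The vertical strip removed by $e_n^\perp$ must contain all $i$ cells of $\rho$ below the third row. Removing the other $n-i$ cells amounts to tensoring with $\bigwedge^{n-i}(\mathbb C^3)^*$. Hence
$$(e_n^\perp s_\rho)(1^3)=\binom3{n-i}s_\beta(1^3).$$
Weyl's formula also gives
$$s_\nu(1^8)=c_0\,d^{15}\binom{i+2}2s_{\beta'}(1^5)+O(d^{14}),$$
where $c_0>0$ does not depend on $i$ or $\beta$.

The dual Cauchy identity says that $\sum_\beta s_\beta(1^3)s_{\beta'}(1^5)z^{|\beta|}=(1+z)^{15}$. Define
$$\Psi(z)=\sum_m\psi_mz^m=(1+z)^{15}\sum_{i=0}^n\binom3{n-i}\binom{i+2}2z^i.$$
Since $3k=d+n-9-i-|\beta|$, we obtain
$$N_d=c_0\,\sigma_d\,d^{15}+O(d^{14}),\qquad\sigma_d=\sum_{m\equiv d+n\ (\mathrm{mod}\ 3)}(-1)^{d+n-9-m}\psi_m.$$
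Observe that $\sigma_{d+3}=-\sigma_d$.

If every $\sigma_d$ were zero, then $\Psi(-\zeta)=0$ for every cube root of unity $\zeta$. In particular, $\Psi$ would vanish at $z_0=(1+\sqrt{-3})/2$. But
$$\frac{z^{3-n}\,\Psi(z)}{(1+z)^{15}}=\binom{n+2}2z^3+3\binom{n+1}2z^2+3\binom n2z+\binom{n-1}2$$
has positive imaginary part at $z_0$.

So some $\sigma_d$ is nonzero, and therefore $\sigma_d$ is a negative constant on some residue class modulo $6$. For all large $d$ in that class, $N_d<0$. ∎
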